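\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs, enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rank}{\operatorname{Rank}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{define}{Definition}
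\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Root system of many-body perturbations]{Root system of many-body perturbations of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A55, 47A70, 35P10, 81V70}

\keywords{non-self-adjoint operators, harmonic oscillator, Riesz basis, singular potentials, $N$-body operators, HVZ theorem}


\begin{abstract}
We study a harmonic oscillator in $\R^d$ with commensurate frequencies, perturbed by complex singular interactions of many-body type and by complex almost periodic potentials. The perturbations may be arbitrarily large and need not decay on the eigenspaces of the oscillator. We prove that the root system contains a Riesz basis with brackets. Modulo integers, the large eigenvalues accumulate exactly at the eigenvalues of the subsystems, which form a closed countable set, and the number of eigenvalues in a cluster is eventually a quasi-polynomial in the energy. The results apply to any number of trapped particles with $\delta$ or Coulomb interactions and any complex coupling.
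\end{abstract}

\maketitle

\section{Introduction}

We consider non-symmetric perturbations $T$ of the harmonic oscillator
\begin{equation}\label{A.def}
A=\sum_{j=1}^d \frac{\omega_j}{2}\left(-\partial_j^2+x_j^2-1\right), \qquad \omega_j\in\N,
\end{equation}
in $\cH=L^2(\R^d)$, and we ask whether every function has an unconditional expansion in the root vectors of $T$. Up to rescaling and an additive constant, each oscillator with commensurate frequencies has the form \eqref{A.def}. The spectrum of $A$ lies in $\N_0=\N\cup\{0\}$. We write $E_n$ for the orthogonal projection onto $\ker(A-n)$, $n\in\Z$; for $d\geq2$, the ranks of $E_n$ are unbounded.

Our goal is to treat systems of interacting particles. The model is
\begin{equation}\label{N.body}
T=A+\sum_{1\leq i<j\leq N}V_{ij}(x_i-x_j)+\sum_{i=1}^N V_i(x_i), \qquad x_i\in\R^{d_0},\quad d=Nd_0,
\end{equation}
with complex and possibly singular potentials of any size. For $d_0=1$ and $V_{ij}=\nu\delta$, this is the Lieb--Liniger gas in a harmonic trap; a non-real $\nu$ describes two-body losses, see \cite{Durr}.

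The classical tests for a Riesz basis, with or without brackets, need gaps which are large compared with the perturbation, or a bound on the density of the eigenvalues, see \cite{Agranovich,Kato,Markus,Shkalikov}. For $d=1$, Adduci and Mityagin \cite{AM} obtained a Riesz basis of root vectors for perturbations which tend to zero on the unperturbed eigenvectors. Mityagin and Siegl \cite{MS16} reached singular potentials, in particular $\nu\delta$, by means of the local form subordination condition
\begin{equation}\label{loc.sub}
|b(E_nf,E_mg)|\leq w_mw_n\|f\|\|g\|, \qquad w_n=C(1+n)^{-\alpha},\quad \alpha>0.
\end{equation}
More general sequences $w_n$ are admitted in \cite{MS19,MS25}. For $d\geq2$ and $\omega_j=1$, the strongest results known to us are the following two. A Riesz basis with brackets exists for potentials in $L^q(\R^d)$, $d/2<q<\infty$, by the recent work \cite{MS26}. It also exists for bounded perturbations with norm smaller than half of the gap, by a theorem of Motovilov and Shkalikov \cite{MoSh}. The case of larger bounded potentials is listed as open in \cite{MS26}.

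In both results, the large eigenvalues of $T$ stay in disjoint discs around those of $A$, and a Neumann series for the resolvent converges on the boundary circles. This mechanism is not available for \eqref{N.body}. Already for the form $b$ of $\nu\delta(x_1)$ in $\R^2$, the Hermite functions $h_n$ give
\[
b(h_0\otimes h_n,h_0\otimes h_n)=\nu\pi^{-1/2}, \qquad n\in\N_0.
\]
So the perturbation does not decay, and it exceeds the gaps at all energies if $|\nu|$ is large. In this example the variables separate, but for three particles with pair interactions they do not. It is then not clear that any gap survives in the spectrum.

We prove the following for a class of perturbations which contains \eqref{N.body} with $\delta$, Coulomb and $L^q$ potentials, as well as all Bohr almost periodic potentials on $\R^d$. No smallness is assumed.
\begin{enumerate}[a)]
\item The limit points of the large eigenvalues of $T$ modulo $\Z$ are exactly the eigenvalues of the proper subsystems modulo $\Z$. They form a closed countable set, so gaps persist at all energies (Theorem \ref{thm.loc}).
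\item The root system of $T$ contains a Riesz basis with brackets. The groups of eigenvalues in the brackets can be taken of arbitrarily small diameter (Theorem \ref{thm.RB}).
\item For large $k$, the number of eigenvalues in the $k$-th cluster is given by an exact formula in terms of the subsystems. For the isotropic oscillator it is a polynomial in $k$ (Theorem \ref{thm.count}).
\end{enumerate}
Statement a) is a counterpart, for operators with compact resolvent, of the theorem of Hunziker, van Winter and Zhislin (HVZ) on the essential spectrum \cite[Thm.~XIII.17]{RS4}. To our knowledge, a) and c) are new also for self-adjoint $T$.

The proofs rest on two observations. The first is that \eqref{loc.sub} can be replaced by an $\ell^p$ condition, see \eqref{ass.p}, which is not affected by additional variables and still gives a square function estimate for the resolvent. The second is that the sequence $\{(z+k-T)^{-1}\}_{k\in\Z}$, viewed as one operator, belongs to a $C^*$-algebra all of whose elements have countable spectrum. This supplies the contours on which the resolvent is uniformly bounded.

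Several tools are borrowed. The definition of $T$ and the factorization of its resolvent are as in \cite{Agranovich,MS16}. Algebras graded by subspaces, their morphisms and the resulting HVZ theorems are due to Boutet de Monvel, Georgescu and Iftimovici \cite{ABG,GI}; Lemmas \ref{lem.Weyl}(i), \ref{lem.alg} and \ref{lem.inv}(i) adapt their arguments. The algebra of \cite{GI} coincides with the resolvent algebra of Buchholz and Grundling \cite{BG}. Our matrix representation of the sequence of resolvents is a form of the Floquet Hamiltonian, see \cite{Howland}. Averaging over a periodic flow goes back to Weinstein \cite{Weinstein}, and compactness properties of time integrals of potentials are used in \cite{Buchholz,EV}. Polynomial multiplicities of clusters were found for Zoll manifolds by Colin de Verdi\`ere \cite{CdV}.

Section \ref{sec.def} introduces $T$, its subsystems and the algebra. The three theorems are stated and proved in Section \ref{sec.main}, using lemmas which are established independently in Section \ref{sec.lem}. Concrete potentials are treated in Section \ref{sec.ex}, and Section \ref{sec.concl} comments on the limits of the method.

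\section{Definition of the operator and preliminaries}\label{sec.def}

\subsection{Interactions and subsystems}

Put $X=\R^d$ and $\omega=\operatorname{diag}(\omega_1,\dots,\omega_d)$. By a \emph{subspace} of $X$ we always mean an $\omega$-invariant linear subspace; in the isotropic case $\omega=I$ this is no restriction. Sums, intersections and orthogonal complements of subspaces are again subspaces.

Each subspace $Y$ has an orthonormal basis of eigenvectors of $\omega$, and we call the corresponding eigenvalues the frequencies of $Y$. In this basis, \eqref{A.def} defines an oscillator $A^Y$ in $L^2(Y)$. Let $E^Y_n$, $n\in\Z$, be its spectral projections and $\cD^Y$ the linear span of its eigenfunctions. For $Y=\{0\}$ we take $L^2(Y)=\C$ and $A^Y=0$. The superscript $X$ is omitted throughout. If $Z\subset Y$, then $L^2(Y)=L^2(Z)\otimes L^2(Y\ominus Z)$ and
\begin{equation}\label{E.tensor}
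E^Y_n=\sum_{r\geq0}E^Z_{n-r}\otimes E_r^{Y\ominus Z}.
\end{equation}

For $f\in L^2(Y)$ and $1<p<2$, set
\[
|f|_p:=\Big(\sum_n\|E_n^Yf\|^p\Big)^{1/p}\geq\|f\|.
\]
The blocks $v_{mn}$ of a sesquilinear form $v$ on $\cD^Y$ are the finite rank operators given by $\langle v_{mn}f,g\rangle=v(E^Y_nf,E^Y_mg)$.

\begin{define}
A form $v$ on $\cD^Y$ is an \emph{interaction on $Y$} if
\begin{align}
&\exists p\in(1,2),\ \exists M>0,\ \forall f,g\in\cD^Y, \qquad |v(f,g)|\leq M|f|_p|g|_p, \label{ass.p}\\
&\forall l\in\Z, \qquad \lim_{n\to\infty}\|v_{n+l,n}\|=0. \label{ass.diag}
\end{align}
\end{define}

Condition \eqref{ass.p} remains true if $p$ is decreased, so the interactions on $Y$ form a linear space. It contains the forms satisfying \eqref{loc.sub} with respect to $A^Y$, see Lemma \ref{lem.sub}. Under \eqref{ass.p}, the \emph{diagonals}
\[
\langle v\rangle_l:=\sum_n v_{n+l,n}, \qquad l\in\Z,
\]
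are bounded operators with norm $\sup_n\|v_{n+l,n}\|\leq M$, and \eqref{ass.diag} says that they are compact. The same notation is used for bounded operators in place of forms. By \eqref{E.tensor}, we have $\langle v\otimes I\rangle_l=\langle v\rangle_l\otimes I$.

Let $\cE(X)$ be the closure in the uniform norm of the set of functions
\[
\widehat\mu(x)=\int_Xe^{\ii\xi\cdot x}\,\dd\mu(\xi),
\]
where $\mu$ is a finite complex Borel measure. For $V_0\in\cE(X)$ and $y\in Y$, let $V_0^Y(y)$ be the limit, as $R\to\infty$, of the mean value of $V_0(y+\cdot)$ over the ball $\{y'\in Y^\perp:|y'|\leq R\}$. For $V_0=\widehat\mu$, dominated convergence gives
\begin{equation}\label{mean}
V_0^Y(y)=\int_Ye^{\ii\xi\cdot y}\,\dd\mu(\xi).
\end{equation}
Hence the limit exists for all $V_0\in\cE(X)$, and $\|V_0^Y\|_\infty\leq\|V_0\|_\infty$.

Our standing assumption is that the perturbation is a finite sum
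\begin{equation}\label{ass.b}
b=\sum_j v_j\otimes I+\langle V_0\,\cdot,\cdot\rangle,
\end{equation}
where $v_j$ is an interaction on a subspace $Y_j$ and $V_0\in\cE(X)$. The relative position of the subspaces $Y_j$ is arbitrary. For each subspace $Y$, we define a form on $\cD^Y$ by
\[
b^Y:=\sum_{j:\,Y_j\subset Y}v_j\otimes I+\langle V_0^Y\cdot,\cdot\rangle.
\]
By Lemma \ref{lem.sub}, all $b^Y$ satisfy \eqref{ass.p} with common constants $p$ and $M$, which we fix.

Define $s\in(2,\infty)$ by $1/s=1/p-1/2$. For a sequence $w$, the H\"older inequality gives
\begin{equation}\label{Holder}
|w(A)f|_p\leq\|w\|_{\ell^s}\|f\|.
\end{equation}
Take $w(n)=(n+\lambda)^{-1/2}$, $n\in\N_0$. Since $s>2$, we have $\|w\|_{\ell^s}\to0$ as $\lambda\to+\infty$. Thus $b$ extends to the domain of the form $a(f,f)=\|A^{1/2}f\|^2$, still satisfies \eqref{ass.p} there, and has relative bound $0$ with respect to $a$. So $a+b$ defines an $m$-sectorial operator $T$ with compact resolvent \cite[Thm.~VI.2.1, VI.3.4]{Kato}. In the same way, $A^Y$ and $b^Y$ define an operator $T^Y$ in $L^2(Y)$, which we call a \emph{subsystem}.

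For non-real $z$, put $G(z):=(z-A)^{-1/2}$, with the principal branch, and define $B(z)$ by $\langle B(z)f,g\rangle=b(G(z)f,G(z)^*g)$. By \eqref{Holder},
\[
\|B(z)\|\leq M\kappa(z)^2, \qquad \kappa(z):=\Big(\sum_{n\in\Z}|z-n|^{-s/2}\Big)^{1/s}.
\]
The function $\kappa$ is $1$-periodic and tends to $0$ as $|\Im z|\to\infty$, uniformly in $\Re z$. We fix $h\geq1$ such that $M\kappa(z)^2\leq1/2$ for $|\Im z|\geq h$, and we set $z_0:=\ii h$. For $|\Im z|\geq h$, the standard factorization, see \cite[Sec.~VI.3.1]{Kato} or \cite[Sec.~2]{MS16}, yields
\begin{equation}\label{res.fact}
(z-T)^{-1}=G(z)(I-B(z))^{-1}G(z), \qquad \|(z-T)^{-1}\|\leq\frac{2}{|\Im z|}.
\end{equation}
This holds with the same $h$ for $T^*$ and for all $T^Y$; in the latter case we write $G^Y(z)$ and $B^Y(z)$.

\subsection{An algebra of sequences of operators}

Let $\fH^Y:=\ell^2(\Z;L^2(Y))$. The maps
\[
J_k:L^2(Y)\to\fH^Y, \qquad J_kf:=(E^Y_{k+m}f)_{m\in\Z}, \qquad k\in\Z,
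\]
are isometries, and $\fH^Y$ is the orthogonal sum of their ranges. We say that a bounded operator $S$ in $L^2(Y)$ has \emph{degree} $l$ if $SE_n^Y=E^Y_{n+l}S$ for all $n\in\Z$. A matrix $c=(c_{mn})_{m,n\in\Z}$ acting in $\fH^Y$ is called \emph{elementary} if it has finitely many non-zero entries and each $c_{mn}$ has degree $m-n$. In this case
\begin{equation}\label{fibre}
cJ_k=J_k\,c[k], \qquad c[k]:=J_k^*cJ_k=\sum_{m,n}c_{mn}E^Y_{k+n}.
\end{equation}

For $Z\subset Y$, let $\cK_Z^Y$ be the set of operators $F\otimes I$ in $L^2(Y)$ with $F$ compact in $L^2(Z)$. Let $\cC_Z^Y$ be the norm closure of the set of elementary matrices with entries in $\cK_Z^Y$, and let
\[
\cC^Y:=\overline{\operatorname{span}}\,\{\cC^Y_Z: Z\subset Y\}.
\]
By \eqref{fibre}, each $c\in\cC^Y$ is unitarily equivalent to the orthogonal sum of its \emph{fibres} $c[k]=J_k^*cJ_k$. The fibres are compact and $\|c\|=\sup_k\|c[k]\|$.

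We record two facts. First,
\begin{equation}\label{c0}
\begin{gathered}
c\mapsto(c[k])_{k\in\Z} \text{ maps $\cC_Y^Y$ onto the set of all sequences}\\
\text{of compact operators in $L^2(Y)$ with $\|c[k]\|\to0$ as $|k|\to\infty$.}
\end{gathered}
\end{equation}
Indeed, $\|FE_n^Y\|\to0$ for compact $F$, which gives the decay. Conversely, if $F$ has finitely many non-zero blocks, then the matrix $c_{mn}=E^Y_{j+m}FE^Y_{j+n}$ has the fibres $c[k]=\delta_{jk}F$, and such sequences span a dense set. Second, $\cC_Z^Y=\cC_Z^Z\otimes I$, and \eqref{E.tensor} gives
\begin{equation}\label{fibre.tensor}
(c\otimes I)[k]=\sum_{r\geq0}c[k-r]\otimes E_r^{Y\ominus Z}, \qquad c\in\cC^Z_Z.
\end{equation}
We show in Lemma \ref{lem.alg} that $\cC=\cC^X$ is a $C^*$-algebra, and that discarding the components in $\cC_Z$ with $Z\not\subset Y$ defines a $*$-homomorphism $c\mapsto c^Y$ from $\cC$ to $\cC^Y$.

\section{Main results}\label{sec.main}

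Define the set of \emph{thresholds} $\Theta$ and a larger set $\Sigma$ by
\[
\Theta:=\bigcup_{Y\neq X}\big(\sigma(T^Y)+\Z\big), \qquad \Sigma:=\Theta\cup\big(\sigma(T)+\Z\big).
\]
Both lie in the strip $|\Im z|<h$. A bounded set $\Omega\subset\C$ is called a \emph{cell} if $\partial\Omega\cap\Theta=\emptyset$. We write $P^Y(\Omega)$ for the Riesz projection of $T^Y$ corresponding to its eigenvalues in $\Omega$.

\begin{theorem}\label{thm.loc}
Let $b$ be as in \eqref{ass.b}.
\begin{enumerate}[\upshape (i)]
\item The sets $\Theta$ and $\Sigma$ are closed and countable, and all accumulation points of $\Sigma$ belong to $\Theta$.
\item For every compact set $D\subset\C\setminus\Sigma$,
\[
\sup_{k\in\Z}\,\sup_{z\in D}\|(z+k-T)^{-1}\|<\infty.
\]
\item A point $z$ belongs to $\Theta$ if and only if there are $\lambda_n\in\sigma(T)$ and integers $k_n\to+\infty$ such that $\lambda_n-k_n\to z$.
\end{enumerate}
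\end{theorem}

\begin{proof}
By Lemma \ref{lem.res}, there is $\bR\in\cC$ with $\bR^Y[k]=(z_0+k-T^Y)^{-1}$ for all $Y$ and $k$. The operator
\[
I+(z-z_0)\bR^Y[k]=(z+k-T^Y)(z_0+k-T^Y)^{-1}
\]
is invertible if and only if $z+k\notin\sigma(T^Y)$. By Lemma \ref{lem.inv}(ii), $\Sigma$ is therefore the set of those $z$ for which $I+(z-z_0)\bR$ is not invertible. This set is closed, and it is countable by Lemma \ref{lem.inv}(iii). The function
\[
\bR_z:=\bR\,(I+(z-z_0)\bR)^{-1}\in\cC, \qquad z\notin\Sigma,
\]
is holomorphic and satisfies $\bR_z^Y[k]=(z+k-T^Y)^{-1}$. Its boundedness on $D$ is claim (ii).

Let $z\notin\Theta$. By Lemma \ref{lem.inv}(ii), applied with $Y$ in place of $X$, the operator $I+(z-z_0)\bR^Y$ is invertible for each $Y\neq X$. By Lemma \ref{lem.inv}(i), the inverses are bounded uniformly in $Y$. Hence they exist for all $Y\neq X$ also in a neighbourhood of $z$, and $\Theta$ is closed. The same lemma gives $\|(z+k-T)^{-1}\|\leq C$ for large $|k|$, so
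\[
\dist(z+k,\sigma(T))\geq1/C
\]
for these $k$. Thus $z$ is not a limit as in (iii). Since $\sigma(T)$ is discrete, a small disc around $z$ contains only finitely many points of $\Sigma$. This proves (i) and one implication in (iii).

Let $\Omega$ be a cell. By (i), no accumulation point of $\Sigma$ lies on $\partial\Omega$. So $\Sigma\cap\Omega$ is compact and $\Sigma\setminus\Omega$ is closed. Choose a finite system of contours $\Gamma\subset\C\setminus\Sigma$ with winding number $1$ around the first set and $0$ around the second. Then
\begin{equation}\label{P.def}
\bP:=\frac{1}{2\pi\ii}\int_\Gamma\bR_z\,\dd z\in\cC, \qquad \bP^Y[k]=P^Y(k+\Omega).
\end{equation}

Finally, let $z\in\Theta$. Since $\Theta$ is countable, there are arbitrarily small discs $\Omega$ with centre $z$ which are cells. As $T$ is sectorial, $P(k+\Omega)=0$ for large negative $k$. If this were true also for all large positive $k$, then $\bP\in\cC_X$ by \eqref{c0}. It would follow that $\bP^Y=0$ for every $Y\neq X$, which contradicts $z\in\Theta$. Hence $k+\Omega$ meets $\sigma(T)$ for arbitrarily large $k$, and (iii) is proved.
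\end{proof}

A family of projections $\{P_\iota\}$ is a \emph{Riesz system} if, for some bounded $W$ with bounded inverse, the operators $WP_\iota W^{-1}$ are the orthogonal projections associated with an orthogonal decomposition of $\cH$. The following theorem is our main result.

\begin{theorem}\label{thm.RB}
Let $b$ be as in \eqref{ass.b}. Let $\Omega_1,\dots,\Omega_r$ be cells such that the sets $k+\Omega_j$, $k\in\Z$, $1\leq j\leq r$, are pairwise disjoint and cover $\sigma(T)$. Then
\[
\{P(k+\Omega_j): k\in\Z,\ 1\leq j\leq r\}
\]
is a Riesz system of projections of finite rank. Such cells exist, and they can be chosen with arbitrarily small diameters. In particular, the root system of $T$ contains a Riesz basis with brackets.
\end{theorem}

\begin{proof}
Since $\Sigma$ is countable, there is $\theta\in\R$ such that the line $\Re z=\theta$ avoids $\Sigma$. The rectangle $[\theta,\theta+1)+\ii[-h,h)$ is an admissible choice with $r=1$. Horizontal and vertical lines avoiding $\Sigma$ cut it into half-open rectangles which are as small as we wish.

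Now take any cells as in the statement, and write $\iota=(k,j)$, $P_\iota=P(k+\Omega_j)$. These projections satisfy $P_\iota P_{\iota'}=0$ for $\iota\neq\iota'$. Let $\Gamma_j$ be the contours for $\Omega_j$ from \eqref{P.def}. The resolvent identity gives
\[
P_\iota=C_\iota(z_0+k-T)^{-1}=(z_0+k-T)^{-1}C_\iota,
\]
where
\[
C_\iota:=\frac{1}{2\pi\ii}\int_{\Gamma_j}\big(I+(z_0-z)(z+k-T)^{-1}\big)\,\dd z.
\]
By Theorem \ref{thm.loc}(ii), $\sup_\iota\|C_\iota\|<\infty$. Lemma \ref{lem.square} therefore implies
\begin{equation}\label{Bessel}
\sum_\iota\|P_\iota f\|^2\leq C\|f\|^2, \qquad \sum_\iota\|P_\iota^*f\|^2\leq C\|f\|^2, \qquad f\in\cH.
\end{equation}
For finitely many $f_\iota\in\Ran P_\iota$, we have $\langle\sum f_\iota,g\rangle=\sum\langle f_\iota,P_\iota^*g\rangle$. So the second inequality in \eqref{Bessel} yields
\begin{equation}\label{synth}
\Big\|\sum_\iota f_\iota\Big\|^2\leq C\sum_\iota\|f_\iota\|^2.
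\end{equation}
By \eqref{Bessel} and \eqref{synth}, the map $f\mapsto(P_\iota f)_\iota$ from $\cH$ to the orthogonal sum $\bigoplus_\iota\Ran P_\iota$ is bounded and surjective.

It remains to prove that this map is injective. If $P_\iota f=0$ for all $\iota$, then $(z-T)^{-1}f$ extends to an entire function. It is bounded for $|\Im z|\geq h$ by \eqref{res.fact}. It is bounded on the segments $k+\theta+\ii[-h,h]$, uniformly in $k$, by Theorem \ref{thm.loc}(ii). The maximum principle in the rectangles between these segments shows that the function is bounded in $\C$, and hence constant. The constant is $0$ by \eqref{res.fact}, so $f=0$. We obtain $W$ by composing the map with a unitary operator from $\bigoplus_\iota\Ran P_\iota$ onto $\cH$.
\end{proof}

\begin{corollary}\label{cor.normal}
For every $\varepsilon>0$, the operator $T$ is similar to $\Lambda+Q$, where $\Lambda$ is normal, $Q$ commutes with $\Lambda$ and $\|Q\|\leq\varepsilon$. Moreover, $-\ii T$ generates a $C_0$-group, and
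\[
\|e^{-\ii tT}\|\leq C_\varepsilon e^{(\beta+\varepsilon)t}, \qquad t\geq0, \qquad \beta:=\sup\{\Im\lambda:\lambda\in\sigma(T)\}.
\]
\end{corollary}

\begin{proof}
Take cells of diameter less than $\varepsilon/2$, discard those which do not meet $\Sigma$, and pick $z_j\in\Sigma\cap\Omega_j$. We can choose $\Gamma_j$ in the disc $|z-z_j|\leq\varepsilon/2$. Let $Q_\iota$ be the restriction of $T-k-z_j$ to $\Ran P_\iota$. Since
\[
Q_\iota^nP_\iota=\frac{1}{2\pi\ii}\int_{\Gamma_j}(z-z_j)^n(z+k-T)^{-1}\dd z,
\]
we have $\|Q_\iota^n\|\leq C(\varepsilon/2)^n$ with $C$ independent of $\iota$ and $n$. As in \cite{Rota}, we equip $\Ran P_\iota$ with the Hilbert norm $(\sum_{n\geq0}\varepsilon^{-2n}\|Q_\iota^nf\|^2)^{1/2}$. It is equivalent to the original norm uniformly in $\iota$, and the new norm of $Q_\iota$ is at most $\varepsilon$. By Theorem \ref{thm.RB}, $T$ is similar to $\bigoplus_\iota(k+z_j+Q_\iota)$ acting in the orthogonal sum of the renormed spaces. Finally, $\Im z_j\leq\beta$ by Theorem \ref{thm.loc}(iii).
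\end{proof}

To count the eigenvalues, we use the power series
\[
\chi_Y(t):=\sum_{n\geq0}(\Rank E_n^Y)\,t^n=\prod_{\nu}(1-t^\nu)^{-1},
\]
where $\nu$ runs through the frequencies of $Y$ with multiplicity. A \emph{quasi-polynomial} is a function on $\Z$ which is a polynomial on each residue class modulo some integer.

\begin{theorem}\label{thm.count}
Let $b$ be as in \eqref{ass.b}, let $\Omega$ be a cell and put $n^Y(k):=\Rank P^Y(k+\Omega)$. There are Laurent polynomials $q_Z$ with integer coefficients, only finitely many of them non-zero, such that for every subspace $Y$
\begin{equation}\label{count}
\sum_{k\in\Z}n^Y(k)\,t^k=\sum_{Z\subset Y}q_Z(t)\,\chi_{Y\ominus Z}(t).
\end{equation}
For large $k$, the number $n(k)$ of eigenvalues of $T$ in $k+\Omega$ equals a quasi-polynomial which is determined by the functions $n^Y$, $Y\neq X$.

Suppose in addition that $\omega=I$ and $\Omega\cap\Theta\neq\emptyset$, and let $m<d$ be the least dimension of a subspace $Y$ with $n^Y\not\equiv0$. Then $n(k)$ is, for large $k$, a polynomial with the leading term
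\begin{equation}\label{lead}
\frac{c_\Omega\,k^{d-m-1}}{(d-m-1)!}, \qquad c_\Omega:=\sum_{\dim Y=m}\ \sum_{j\in\Z}n^Y(j)\in\N.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{count} is Lemma \ref{lem.rank} for the idempotent $\bP$ from \eqref{P.def}. Since $\chi_{\{0\}}=1$, it determines $q_Y$ recursively from the functions $n^Z$, $Z\subset Y$. In \eqref{count} with $Y=X$, the term $q_X$ affects only finitely many coefficients. The other terms are rational functions whose non-zero poles are roots of unity, so their coefficients are eventually quasi-polynomials.

In the last case, the recursion gives $q_Z=0$ for $\dim Z<m$ and $q_Z(t)=\sum_jn^Z(j)t^j$ for $\dim Z=m$. In particular, $c_\Omega$ is finite. Now \eqref{lead} follows from $\chi_{X\ominus Z}(t)=(1-t)^{\dim Z-d}$.
\end{proof}

\begin{remark}
Let $d=1$ and $\omega=1$. The only proper subsystem is a number, so $\Theta$ is a single class modulo $\Z$. By \eqref{lead}, the large translates of the rectangle from the proof of Theorem \ref{thm.RB} contain exactly one eigenvalue. Thus the eigenvalues are eventually simple and no brackets are needed. This recovers the Riesz basis obtained in \cite{MS16} for the harmonic oscillator. For $d\geq2$ the brackets cannot be removed in general, see Section \ref{ssec.brackets}.
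\end{remark}

\begin{remark}
Let $T$ be self-adjoint, $\omega=I$, and let $\theta\in\R$ lie outside the countable set $\Theta$. Then for some $\delta>0$ and all large $k$, the interval $(k+\theta-\delta,k+\theta+\delta)$ contains no eigenvalue, and the number of eigenvalues below $k+\theta$ is exactly a polynomial in $k$.
\end{remark}

\section{Technical lemmas}\label{sec.lem}

We start with two lemmas on condition \eqref{ass.p}, and then turn to the algebra. All statements remain true when $X$ is replaced by one of its subspaces.

\begin{lemma}\label{lem.sub}
Let $v$ be a form on $\cD^Z$.
\begin{enumerate}[\upshape (i)]
\item If $v$ satisfies \eqref{loc.sub} with respect to $A^Z$, then $v$ is an interaction on $Z$.
\item If $v$ satisfies \eqref{ass.p} and $Z\subset Y$, then the form $v\otimes I$ on $\cD^Y$ satisfies \eqref{ass.p} with the same $p$ and $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
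(i) Condition \eqref{ass.diag} is clear. Further,
\[
|v(f,g)|\leq\sum_nw_n\|E_n^Zf\|\sum_mw_m\|E_m^Zg\|\leq\|w\|_{\ell^{p'}}^2|f|_p|g|_p,
\]
where $1/p+1/p'=1$. We choose $p$ so close to $1$ that $\alpha p'>1$.

(ii) Let $\{\psi_i\}$ be an orthonormal basis of eigenfunctions of $A^{Y\ominus Z}$, with eigenvalues $r_i$. Write $f=\sum_if_i\otimes\psi_i$ and $g=\sum_ig_i\otimes\psi_i$. Then
\[
|(v\otimes I)(f,g)|=\Big|\sum_iv(f_i,g_i)\Big|\leq M\Big(\sum_i|f_i|_p^2\Big)^{\frac12}\Big(\sum_i|g_i|_p^2\Big)^{\frac12}.
\]
Since $p<2$, the Minkowski inequality and \eqref{E.tensor} give
\begin{align*}
\Big(\sum_i|f_i|_p^2\Big)^{\frac12}&=\Big(\sum_i\Big(\sum_n\|E^Z_{n-r_i}f_i\|^p\Big)^{\frac2p}\Big)^{\frac12}\\
&\leq\Big(\sum_n\Big(\sum_i\|E^Z_{n-r_i}f_i\|^2\Big)^{\frac p2}\Big)^{\frac1p}=|f|_p. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem.square}
There is $C>0$ such that for all $f\in\cH$
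\[
\sum_{k\in\Z}\|(z_0+k-T)^{-1}f\|^2+\sum_{k\in\Z}\|(\overline{z_0}+k-T^*)^{-1}f\|^2\leq C\|f\|^2.
\]
\end{lemma}

\begin{proof}
Let $z=z_0+k$. By \eqref{res.fact},
\[
(z-T)^{-1}f=(z-A)^{-1}f+G(z)(I-B(z))^{-1}B(z)G(z)f.
\]
Here $\|G(z)(I-B(z))^{-1}\|\leq2$. From \eqref{ass.p} and \eqref{Holder} we get
\[
\|B(z)G(z)f\|\leq M\kappa(z_0)\,|(z-A)^{-1}f|_p.
\]
Put $u(n):=|z_0+n|^{-p}$ and $\phi(n):=\|E_nf\|^p$. It follows that
\[
\|(z_0+k-T)^{-1}f\|\leq C\,|(z_0+k-A)^{-1}f|_p=C\big((u*\phi)(k)\big)^{1/p}.
\]
Since $p>1$, we have $u\in\ell^1(\Z)$. The Young inequality in $\ell^{2/p}(\Z)$ gives
\[
\sum_k\big((u*\phi)(k)\big)^{2/p}\leq\|u\|_{\ell^1}^{2/p}\sum_n\phi(n)^{2/p}=\|u\|_{\ell^1}^{2/p}\|f\|^2.
\]
The adjoint form of $b$ also satisfies \eqref{ass.p}, so the same argument applies to $T^*$.
\end{proof}

\begin{lemma}\label{lem.Weyl}
Let $Y$ and $Z$ be subspaces.
\begin{enumerate}[\upshape (i)]
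\item We have $\cK_Y\cK_Z\subset\cK_{Y+Z}$.
\item Let $\mu$ be a finite complex measure concentrated on $Z$ such that $|\mu|(Z')=0$ for all subspaces $Z'\subsetneq Z$. Then $\langle\widehat\mu\rangle_l\in\cK_Z$ for all $l\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta=\xi+\ii\eta\in X_\C:=X+\ii X$, let $U(\zeta):=\exp(\ii\xi\cdot x+\eta\cdot\nabla)$ be the Weyl operator. Then $U(\zeta)^*=U(-\zeta)$, the product $U(\zeta)U(\zeta')$ equals $U(\zeta+\zeta')$ up to a continuous unimodular factor, and
\[
e^{\ii tA}U(\zeta)e^{-\ii tA}=U(e^{\ii t\omega}\zeta).
\]
If $\zeta\in Z_\C$, then $U(\zeta)$ acts only on the factor $L^2(Z)$. The Weyl transform maps $L^1$ onto a dense set of compact operators \cite[Thm.~1.30]{Folland}. Thus the operators $U(\rho):=\int U(\zeta)\,\dd\rho(\zeta)$, where $\rho$ is a finite absolutely continuous measure on $Z_\C$, form a dense subset of $\cK_Z$. (For $Z=\{0\}$, $\rho$ is a point mass.)

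(i) Let $\rho_1$ and $\rho_2$ be absolutely continuous on $Y_\C$ and $Z_\C$, respectively. Then $U(\rho_1)U(\rho_2)=U(\rho)$, where $\rho$ is the image of an absolutely continuous measure on $Y_\C\times Z_\C$ under addition. Addition is a linear surjection onto $(Y+Z)_\C$, so $\rho$ is absolutely continuous there.

(ii) The case $Z=\{0\}$ is trivial. Otherwise we may assume that $Z=X$. For a bounded operator $S$,
\[
\langle S\rangle_l=\frac{1}{2\pi}\int_0^{2\pi}e^{-\ii lt}e^{\ii tA}Se^{-\ii tA}\,\dd t.
\]
Hence $\langle\widehat\mu\rangle_l=\int S_\xi\,\dd\mu(\xi)$, where
\[
S_\xi:=\frac{1}{2\pi}\int_0^{2\pi}e^{-\ii lt}\,U(e^{\ii t\omega}\xi)\,\dd t.
\]
The contractions $S_\xi$ and $S_\xi^*$ are strongly continuous in $\xi$.

Let $Y(\xi)$ be the smallest subspace containing $\xi$. We first show that $S_\xi\in\cK_{Y(\xi)}$; this is clear for $\xi=0$. Otherwise $\xi$ is a sum of $m\geq1$ eigenvectors of $\omega$ with distinct eigenvalues $\nu_1,\dots,\nu_m$, and these eigenvectors form a basis of $Y(\xi)$. Put $\gamma(t):=e^{\ii t\omega}\xi$. The functions $\cos\nu_jt$, $\sin\nu_jt$ are linearly independent, so the vectors $\gamma'(t)$ span $Y(\xi)_\C$ over $\R$. Therefore the Jacobian of
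\[
\Phi:(0,2\pi)^{2m}\to Y(\xi)_\C, \qquad \Phi(t_1,\dots,t_{2m}):=\sum_{j=1}^{2m}(-1)^j\gamma(t_j),
\]
does not vanish identically. Being analytic, it is non-zero almost everywhere. Now $(S_\xi^*S_\xi)^m=U(\rho)$, where $\rho$ is the image under $\Phi$ of a measure with bounded density, and so $\rho$ is absolutely continuous. Write $S_\xi=F\otimes I$ with $F$ acting in $L^2(Y(\xi))$. We have shown that $(F^*F)^m$ is compact, hence $F$ is compact.

Let $S=\langle\widehat\mu\rangle_l$. Then $(S^*S)^d$ is the integral of
\[
S_{\xi_1}^*S_{\xi_2}\cdots S_{\xi_{2d-1}}^*S_{\xi_{2d}}
\]
with respect to a product of copies of $\overline\mu$ and $\mu$. If $Y(\xi_1)+\dots+Y(\xi_j)\neq X$, then $|\mu|$-almost every $\xi_{j+1}$ lies outside this sum. By the Fubini theorem, $\sum_jY(\xi_j)=X$ almost everywhere, and then the integrand is compact by (i). The integrand is bounded and weakly measurable, and the space of compact operators is separable. By the Pettis theorem, it is Bochner integrable in this space. So $(S^*S)^d$ is compact, and so is $S$.
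\end{proof}

In what follows, $\cL$ denotes a finite family of subspaces which contains $X$ and is closed under sums, and $\cC_\cL:=\sum_{Z\in\cL}\cC_Z$. The spaces $\cC_\cL$ form a directed family whose union is dense in $\cC$.

\begin{lemma}\label{lem.alg}
The space $\cC$ is a $C^*$-algebra, and $\cC_Y\cC_Z\subset\cC_{Y+Z}$. For every $Y$ there is a $*$-homomorphism $c\mapsto c^Y$ from $\cC$ to $\cC^Y$ such that
\begin{equation}\label{tau}
c^Y\otimes I=\sum_{Z\subset Y}c_Z \qquad\text{for all finite sums}\quad c=\sum_Zc_Z,\quad c_Z\in\cC_Z.
\end{equation}
Each $\cC_\cL$ is a $C^*$-subalgebra, and the sum defining it is direct. Moreover, $(c^Y)^Z=c^Z$ for $Z\subset Y$, and
\begin{equation}\label{dist}
\dist(c,\cC_X)=\sup_{Y\neq X}\|c^Y\|, \qquad c\in\cC.
\end{equation}
\end{lemma}

\begin{proof}
Products and adjoints of elementary matrices are elementary. So the first claim follows from Lemma \ref{lem.Weyl}(i).

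Let $Y\neq X$ and let $c=\sum_Zc_Z$ be a finite sum. If $Z\not\subset Y$, then $Y^\perp\cap Z^\perp\neq Y^\perp$. Hence there is $x\in Y^\perp$ which is not orthogonal to any of the subspaces $Z\not\subset Y$ occurring in the sum. Let $U_\lambda$ be the translation by $\lambda x$, acting on each component in $\fH$. We have $c_Z=F\otimes I$ with $F$ compact in $\fH^Z$, and
\[
U_\lambda^*c_ZU_\lambda=\big((U^Z_\lambda)^*FU^Z_\lambda\big)\otimes I,
\]
where $U_\lambda^Z$ is the translation by the projection of $\lambda x$ onto $Z$. If $Z\subset Y$, then $U_\lambda^Z=I$. Otherwise $U_\lambda^Z\to0$ weakly as $\lambda\to\infty$, and so $FU^Z_\lambda\to0$ strongly. Thus $U_\lambda^*cU_\lambda$ converges strongly to $\sum_{Z\subset Y}c_Z$. This shows that \eqref{tau} defines a linear contraction, which extends to $\cC$. It preserves adjoints. It is multiplicative, because $Z+Z'\subset Y$ if and only if both $Z$ and $Z'$ lie in $Y$. The identity $(c^Y)^Z=c^Z$ is immediate from \eqref{tau}.

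For $c\in\cC_\cL$ and $Y\in\cL$, we have
\[
c_Y=c^Y\otimes I-\sum_{Z\subsetneq Y}c_Z.
\]
By induction on $\dim Y$, the components $c_Y$ are bounded linear functions of $c$. So the sum $\cC_\cL$ is direct and closed. The same recursion shows that the $*$-homomorphism $c\mapsto(c^Y)_{Y\neq X}$ on $\cC_\cL$ has the kernel $\cC_X$. An injective $*$-homomorphism of $C^*$-algebras is isometric, which gives \eqref{dist} on $\cC_\cL$. By continuity, \eqref{dist} holds on $\cC$.
\end{proof}

\begin{lemma}\label{lem.inv}
Let $c\in\cC$.
\begin{enumerate}[\upshape (i)]
\item Suppose that $I+c^Y$ is invertible for all $Y\neq X$. Then the inverses are bounded uniformly in $Y$. Moreover, $I+c[k]$ is invertible for all large $|k|$, and the inverses are bounded uniformly in $k$.
\item The operator $I+c$ is invertible if and only if $I+c^Y[k]$ is invertible for all $Y\subset X$ and all $k\in\Z$.
\item The set of $z\in\C$ for which $I+zc$ is not invertible is at most countable.
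\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard fact. If $x$ lies in a $C^*$-algebra of operators and $I+x$ is invertible, then $(I+x)^{-1}-I$ lies in the same algebra.

Choose a countable family $\cF$ of subspaces such that $c$ belongs to the closed span of $\cC_Z$, $Z\in\cF$. We claim that
\[
\mathcal S:=\{c^Y\otimes I:Y\neq X\}
\]
is at most countable and compact in norm. The operator $c^Y\otimes I$ does not change if $Y$ is replaced by the sum of all $Z\in\cF$ contained in $Y$. This sum reduces to a finite one, so $\mathcal S$ is at most countable.

Next, take a sequence $Y_n\neq X$. After passing to a subsequence, each $Z\in\cF$ is either contained in $Y_n$ for all large $n$, or in $Y_n$ for only finitely many $n$. Let $Y$ be the sum of the subspaces of the first kind. It is again a finite sum, so $Y\subset Y_n$ for large $n$. Consequently $Y\neq X$, and $Z\in\cF$ is of the first kind if and only if $Z\subset Y$. Approximating $c$ by finite sums and using \eqref{tau}, we obtain $c^{Y_n}\otimes I\to c^Y\otimes I$. This proves the claim.

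(i) The uniform bound in $Y$ follows from the compactness of $\mathcal S$. So $\bigoplus_{Y\neq X}(I+c^Y)$ is invertible. The range of the $*$-homomorphism $x\mapsto\bigoplus_{Y\neq X}x^Y$ on $\cC$ is a $C^*$-algebra. Therefore there is $c'\in\cC$ such that $I+(c')^Y=(I+c^Y)^{-1}$ for all $Y\neq X$. By \eqref{dist},
\[
(I+c)(I+c')-I\in\cC_X, \qquad (I+c')(I+c)-I\in\cC_X.
\]
By \eqref{c0}, the fibres of these two elements have norm at most $1/2$ for large $|k|$. For such $k$, the operator $I+c[k]$ has an inverse of norm at most $2(1+\|c'\|)$.

(ii) If $I+c$ is invertible, its inverse is $I+c'$ with $c'\in\cC$, and $I+(c')^Y[k]$ is the inverse of $I+c^Y[k]$. We prove the converse by induction on $\dim X$. For $X=\{0\}$ it follows from \eqref{c0}. In general, the induction hypothesis shows that $I+c^Y$ is invertible for all $Y\neq X$. By (i), the inverses of $I+c[k]$ are uniformly bounded for large $|k|$. The remaining finitely many inverses exist by assumption.

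(iii) We use induction again; the case $X=\{0\}$ follows from \eqref{c0}. If $I+zc$ is not invertible, then by (i) either $I+zx$ is not invertible for some $x\in\mathcal S$, or $I+zc[k]$ is not invertible for some $k$. Each $x\in\mathcal S$ gives at most countably many $z$, by the induction hypothesis. The same is true for each $k$, since $c[k]$ is compact.
\end{proof}

\begin{lemma}\label{lem.rank}
Let $e\in\cC$ and $e^2=e$. There are Laurent polynomials $q_Z$ with integer coefficients, only finitely many of them non-zero, such that for all $Y$
\[
\sum_{k\in\Z}\big(\Rank e^Y[k]\big)\,t^k=\sum_{Z\subset Y}q_Z(t)\,\chi_{Y\ominus Z}(t).
\]
\end{lemma}

\begin{proof}
The idempotent $e$ is similar, in the unitization of $\cC$, to a self-adjoint projection in $\cC$. By the functional calculus, the latter is at a distance less than $1$ from a self-adjoint projection in some $\cC_\cL$. Neither replacement changes the ranks of $e^Y[k]$. So we may assume that $e=e^*\in\cC_\cL$.

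We use two facts on the $K_0$-group of a $C^*$-algebra, see \cite[Chap.~4, 6]{RLL}. First, $K_0$ takes split exact sequences to split exact sequences. Second, $K_0$ of the algebra of compact operators is $\Z$, the isomorphism being given by the rank, and $K_0$ of a $c_0$-sum of such algebras is the algebraic direct sum of copies of $\Z$.

List $\cL$ as $Z_1,\dots,Z_r$ in the order of non-decreasing dimension, and put $\mathcal I_i:=\cC_{Z_i}+\dots+\cC_{Z_r}$. By Lemma \ref{lem.alg}, $\mathcal I_{i+1}$ is a closed ideal in $\mathcal I_i$, complemented by the subalgebra $\cC_{Z_i}$. Split exactness shows that $K_0(\cC_\cL)$ is generated by the images of the groups $K_0(\cC_Z)$, $Z\in\cL$.

Let $e_{Z,j}\in\cC_Z^Z$ be a projection whose $j$-th fibre has rank one and whose other fibres vanish. By \eqref{c0}, the classes of $e_{Z,j}\otimes I$, $j\in\Z$, generate $K_0(\cC_Z)$. So the class of $e$ is a finite linear combination of the classes of $e_{Z,j}\otimes I$ with integer coefficients $q_{Z,j}$.

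The map $c\mapsto c^Y[k]$ is a $*$-homomorphism into compact operators. Therefore $\Rank e^Y[k]$ is an additive function of the class of $e$. For $e_{Z,j}\otimes I$, this rank is $0$ if $Z\not\subset Y$. If $Z\subset Y$, it equals $\Rank E_{k-j}^{Y\ominus Z}$ by \eqref{fibre.tensor}. The claim follows with $q_Z(t)=\sum_jq_{Z,j}t^j$.
\end{proof}

\begin{lemma}\label{lem.res}
There is $\bR\in\cC$ such that $\bR^Y[k]=(z_0+k-T^Y)^{-1}$ for all subspaces $Y$ and all $k\in\Z$.
\end{lemma}

\begin{proof}
Let $\beta_{mn}$ be the matrix which has $\langle b\rangle_{m-n}$ in the position $(m,n)$ and zeros elsewhere. We first prove that
\begin{equation}\label{beta}
\beta_{mn}\in\cC, \quad\text{and $\beta_{mn}^Y$ is the matrix built in the same way from $b^Y$.}
\end{equation}
By linearity, we may treat the terms of \eqref{ass.b} separately. For $b=v_j\otimes I$ we have $\beta_{mn}\in\cC_{Y_j}$ by \eqref{ass.diag}, and \eqref{beta} follows from \eqref{tau}.

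Next, let $b$ be the form of $V_0=\widehat\mu$, where $\mu$ is as in Lemma \ref{lem.Weyl}(ii). Then $\beta_{mn}\in\cC_Z$. By \eqref{mean}, $V_0^Y$ is the restriction of $V_0$ to $Y$ if $Z\subset Y$. Otherwise $V_0^Y=0$, since $|\mu|(Y\cap Z)=0$. So \eqref{beta} holds again.

Every finite measure $\mu$ is a countable sum, convergent in variation, of measures of this type. To see this, put $\mu_0=\mu$ and suppose that $|\mu_i|$ vanishes on all subspaces of dimension less than $i$. Two different subspaces of dimension $i$ then intersect in a $|\mu_i|$-null set, so at most countably many of them have positive measure. The restrictions of $\mu_i$ to them are of the required type. We subtract these restrictions to obtain $\mu_{i+1}$, and we arrive at $\mu_{d+1}=0$. The maps $V_0\mapsto\langle V_0\rangle_l$ and $V_0\mapsto V_0^Y$ are contractions with respect to the uniform norm. Hence \eqref{beta} holds for all $V_0\in\cE(X)$.

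Put $w(n):=(z_0-n)^{-1/2}$, $n\in\Z$, so that $w\in\ell^s(\Z)$. The diagonal matrix $\bG$ with entries $w(n)I$ belongs to $\cC_{\{0\}}$, and
\[
\bG^Y[k]=w(A^Y-k)=G^Y(z_0+k).
\]
Let $w_L$ be equal to $w$ for $|n|\leq L$ and to $0$ otherwise, and set
\[
\bB_L:=\sum_{m,n}w_L(m)w_L(n)\,\beta_{mn}\in\cC.
\]
By \eqref{fibre} and \eqref{beta},
\[
\langle\bB_L^Y[k]f,g\rangle=b^Y\big(w_L(A^Y-k)f,\,w_L(A^Y-k)^*g\big).
\]
Now \eqref{ass.p} and \eqref{Holder} give, uniformly in $Y$ and $k$,
\[
\|\bB_L^Y[k]-B^Y(z_0+k)\|\leq2M\|w\|_{\ell^s}\|w-w_L\|_{\ell^s}\to0, \qquad L\to\infty.
\]
The case $Y=X$ shows that $\bB_L$ converges in norm to some $\bB\in\cC$. Then $\bB^Y[k]=B^Y(z_0+k)$ for all $Y$ and $k$, and in particular $\|\bB\|\leq1/2$. By \eqref{res.fact}, the element $\bR:=\sum_{i\geq0}\bG\bB^i\bG$ has the required fibres.
\end{proof}

\section{Examples}\label{sec.ex}

\subsection{Singular potentials on a subspace}

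\begin{proposition}\label{prop.V}
Let $\dim Y=m\geq1$. The form $v(f,g)=\int_YVf\overline g$ is an interaction on $Y$ in each of the following cases:
\begin{enumerate}[\upshape (i)]
\item $V\in L^q(Y)$, where $1\leq q<\infty$ and $q>m/2$;
\item $V$ is bounded and tends to zero at infinity;
\item $m=1$ and $V$ is a finite complex measure.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\nu_1,\dots,\nu_m$ be the frequencies of $Y$. By the Mehler formula, the norm of $e^{-\ii tA^Y}$ from $L^1$ to $L^\infty$ is at most $\prod_j|\sin\nu_jt|^{-1/2}$. Define $r$ by $1/r=1/2+1/(2q)$. Interpolation with $L^2$ bounds the norm from $L^r$ to $L^{r'}$ by
\[
\psi(t):=\prod_{j=1}^m|\sin\nu_jt|^{-1/(2q)}.
\]
Fix $\gamma\in(1,2]$ with $\gamma m<2q$. The H\"older inequality shows that $\psi\in L^\gamma(0,2\pi)$.

Let $g\in L^2$ be such that $u:=|V|^{1/2}g\in L^2$; these $g$ are dense. We have $\|u\|_{L^r}^2\leq\|V\|_{L^q}\|g\|^2$, so
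\[
\Big|\sum_ne^{-\ii nt}\|E_n^Yu\|^2\Big|=|\langle e^{-\ii tA^Y}u,u\rangle|\leq\psi(t)\,\|V\|_{L^q}\|g\|^2.
\]
The Hausdorff--Young inequality for Fourier series yields
\[
\Big(\sum_n\|E_n^Yu\|^{2\gamma'}\Big)^{1/\gamma'}\leq C\|V\|_{L^q}\|g\|^2.
\]
Let $p\in(1,2)$ be the exponent conjugate to $2\gamma'$. For $f\in\cD^Y$, we obtain
\[
|\langle|V|^{1/2}f,g\rangle|\leq\sum_n\|E_n^Yf\|\|E_n^Yu\|\leq\big(C\|V\|_{L^q}\big)^{1/2}|f|_p\|g\|.
\]
Hence $\int|V||f|^2\leq C\|V\|_{L^q}|f|_p^2$, and \eqref{ass.p} holds with $M=C\|V\|_{L^q}$. In particular, the diagonals of $v$ depend continuously on $V\in L^q$. They are compact for Schwartz functions $V$ by Lemma \ref{lem.Weyl}(ii), and therefore for all $V\in L^q$.

(ii) Condition \eqref{ass.p} holds with $M=\|V\|_\infty$. The diagonals are compact, since $V$ is a uniform limit of functions covered by (i).

(iii) The Hermite functions satisfy $\|h_n\|_\infty\leq C(1+n)^{-1/12}$, see \cite{AW}. So \eqref{loc.sub} holds and Lemma \ref{lem.sub}(i) applies.
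\end{proof}

By Lemma \ref{lem.sub}(i), all perturbations of the one-dimensional harmonic oscillator listed in \cite[Sec.~5]{MS16} are interactions on a line. They include compactly supported distributions in $W^{-\sigma,2}(\R)$ with $\sigma<1/2$.

\subsection{$N$ particles in a trap}

Let $X=(\R^{d_0})^N$, with the same frequencies for all particles. The potential $V_i(x_i)$ depends only on the projection of $x$ onto $Y_i=\{x:x_l=0\text{ for }l\neq i\}$. The potential $V_{ij}(x_i-x_j)$ depends only on the projection onto
\[
Y_{ij}=\{x:x_i+x_j=0,\ x_l=0\text{ for }l\neq i,j\},
\]
where the coordinate is $y_{ij}=(x_i-x_j)/\sqrt2$. These spaces are $\omega$-invariant. Further, the composition of a function in $\cE(\R^{d_0})$ with a linear map $X\to\R^{d_0}$ lies in $\cE(X)$. Thus \eqref{ass.b} holds in the following situation.

\begin{corollary}\label{cor.N}
Let $N,d_0\in\N$. Suppose that each $V_{ij}$ and each $V_i$ is a finite sum of complex potentials on $\R^{d_0}$ which are as in Proposition \ref{prop.V} or belong to $\cE(\R^{d_0})$. Then all results of Section \ref{sec.main} hold for the operator \eqref{N.body}. In particular, they hold for every $\nu\in\C$ and
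\[
V_{ij}=\nu\delta \quad (d_0=1), \qquad\quad V_{ij}(y)=\nu|y|^{-\gamma} \quad (0<\gamma<\min\{2,d_0\}).
\]
\end{corollary}

If the particles are identical, the Riesz projections commute with the permutations of the particles. The Riesz basis property with brackets then passes to the bosonic and fermionic subspaces.

\subsection{Three particles with $\delta$ interactions}

Let $d_0=1$, $N=3$ and $\omega=I$. After the centre of mass is removed, $X$ is the plane $x_1+x_2+x_3=0$ and
\[
T=A+\nu\sum_{i<j}\delta(y_{ij}).
\]
On each of the three lines $Y_{ij}$, the subsystem is the operator
\[
T_\nu=\tfrac12(-\partial_y^2+y^2-1)+\nu\delta,
\]
the main example of \cite{MS16}. The other proper subsystems are unperturbed. The odd Hermite functions are eigenfunctions of $T_\nu$, so $\Theta=\sigma(T_\nu)+\Z$. By Theorem \ref{thm.loc}(i) for $T_\nu$, this set can accumulate only at the integers.

Let $\tau\in\Theta\setminus\Z$, and let $m_\tau$ be the total algebraic multiplicity of the eigenvalues of $T_\nu$ in $\tau+\Z$. Take a small disc $\Omega$ around $\tau$. Theorem \ref{thm.count} with $d=2$ and $m=1$ shows that $T$ has exactly $3m_\tau$ eigenvalues in $k+\Omega$ for all large $k$. Their distance to $k+\tau$ tends to zero by Theorem \ref{thm.loc}(iii).

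\subsection{Almost periodic potentials}

The space $\cE(X)$ contains all uniform limits of trigonometric polynomials. So our results apply to $T=A+V_0$ for every complex Bohr almost periodic $V_0$, and in particular for every continuous periodic one. There is no condition on the size of $V_0$ or on its Fourier exponents. The potential $V_0^Y$ is obtained by keeping the exponents which lie in $Y$. For $d=2$ and $\omega=I$, the thresholds are thus given, modulo $\Z$, by the mean value of $V_0$ and by the eigenvalues of at most countably many one-dimensional operators. Eigenvalue asymptotics for such one-dimensional operators, under further assumptions, can be found in \cite{Elton,KKP}.

\subsection{Necessity of brackets}\label{ssec.brackets}

Let $d\geq2$ and $\omega=I$. In $\Ran E_n$, choose a contraction $S_n$ with simple eigenvalues such that every idempotent commuting with $S_n$, other than $0$ and $I$, has norm at least $n$. Any contraction with simple eigenvalues which is close enough to a single nilpotent Jordan block will do. Otherwise a compactness argument would give a non-trivial idempotent commuting with the Jordan block, which is impossible.

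The non-local perturbation $\bigoplus_n(n+4)^{-1}S_n$ satisfies \eqref{loc.sub}. All eigenvalues of the resulting operator $T$ are simple, and each $E_n$ is a Riesz projection of $T$. The members of a Riesz system are uniformly bounded. If they are Riesz projections of $T$, they therefore cannot split $E_n$ for large $n$. So brackets of unbounded size cannot be avoided in the class \eqref{ass.b}.

\section{Conclusions}\label{sec.concl}

For a harmonic oscillator with commensurate frequencies, the Riesz basis property with brackets does not require the whole perturbation to be locally subordinated, or to be small compared with the gaps. It is enough that each term be locally subordinated in its own variables. The large eigenvalues may then stay far from $\sigma(A)$, and the spectra of the subsystems take over the role of the unperturbed spectrum.

The argument is qualitative. It does not estimate the Riesz constants in terms of $N$ and the coupling, and, unlike \cite{MS16,MS26} in the one-body case, it gives no rate for the convergence of the eigenvalues to the thresholds. We have not treated arbitrary bounded potentials, pair potentials with the critical exponent $q=d_0/2$, point interactions in dimensions two and three, or incommensurate frequencies.

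\end{document}
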